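\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}

\title{On Forbidden Bicolored Subgraphs in Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study proper colorings in which no two color classes span a copy of a fixed connected bipartite graph $H$ with $m$ edges. Aravind and Subramanian showed that $O(\Delta^{m/(m-1)})$ colors suffice for graphs of maximum degree $\Delta$, and that this is optimal up to a factor of $(\log\Delta)^{1/(m-1)}$. We close this gap whenever $H$ is not a star and its two sides have different degree sequences. In this case the worst-case number of colors is
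\[ \Theta\Big(\big(\Delta^m/\log\Delta\big)^{1/(m-1)}\Big). \]
Earlier logarithmic improvements required the colored graph to be locally sparse, whereas we assume only the degree bound.

For graphs of bounded chromatic number we prove the same estimate for every $H$ other than a star. This determines the order of magnitude on such graphs for all $H$.
\end{abstract}

\section{Introduction}

A subgraph of a properly colored graph is \emph{bicolored} if its vertices use at most two colors. Several classical colorings are defined by restricting these subgraphs: acyclic colorings have no bicolored cycle, star colorings have no bicolored path with three edges, and frugal colorings have no large bicolored star. Aravind and Subramanian~\cite{AS11} placed these notions in one framework. For a family $\F$ of connected bipartite graphs, let $\chi_{2,\F}(G)$ be the least number of colors in a proper coloring of $G$ with no bicolored copy of a member of $\F$. Let $\chi_{2,\F}(\Delta)$ be its maximum over graphs of maximum degree at most $\Delta$. We write $\chi_{2,H}$ when $\F=\{H\}$.

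If the smallest member of $\F$ has $m\ge2$ edges, then
\begin{equation}\label{eq:gap}
\Omega\bigg(\frac{\Delta^{m/(m-1)}}{(\log\Delta)^{1/(m-1)}}\bigg)\ \le\ \chi_{2,\F}(\Delta)\ \le\ O\big(\Delta^{m/(m-1)}\big).
\end{equation}
This was proved for acyclic colorings by Alon, McDiarmid and Reed~\cite{AMR}, for star colorings by Fertin, Raspaud and Reed~\cite{FRR}, and in general by Aravind and Subramanian~\cite{AS11,AS13}; see also Bradshaw~\cite{Bra}. The lower bound comes from random graphs, and the upper bound from the Lov\'asz Local Lemma.

When $H$ is the star $K_{1,m}$, the upper bound is tight, by a bipartite construction of Alon (see~\cite{HMR}). Chuet~\cite{Chu} asked whether it is tight for every $H$; the question is restated in~\cite{LYS}. Logarithmic improvements have recently been found for sparse host graphs. Chuet~\cite{Chu} obtained them for frugal colorings. Lu, Ying and Song~\cite{LYS} extended this to all $\F$, for hosts that exclude a suitable bipartite subgraph such as $K_{m-1,t}$ or an even cycle (when $m\ge3$).

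These results use theorems on hypergraphs with small codegrees, such as that of Delcourt and Postle~\cite{DP}. In a general host the codegrees are not small. Many sets of vertices can have so many common neighbors that, if one of them is monochromatic, a random coloring completes it to a bicolored $H$ with constant probability. This already happens in the random graphs behind the lower bound. The choices made inside a single color class are then strongly dependent.

\subsection{Our Results}

A connected bipartite graph has a unique bipartition, whose parts we call its \emph{sides}. The graph is \emph{skew} if it is not a star and its two sides have different degree sequences. In particular, a non-star with sides of different sizes is skew. Our first result removes the gap in~\eqref{eq:gap} for skew graphs.

\begin{theorem}\label{th:main}
Fix $m\ge3$. Every graph with maximum degree at most $\Delta$ has a proper coloring with $O\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$ colors in which no connected bicolored subgraph has more than $m$ edges, and no skew subgraph with $m$ edges is bicolored.
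\end{theorem}

\begin{corollary}\label{cor:main}
Let $m$ be the least number of edges in a member of $\F$. If every member with $m$ edges is skew, then
\[ \chi_{2,\F}(\Delta)=\Theta\Big(\big(\Delta^m/\log\Delta\big)^{1/(m-1)}\Big). \]
\end{corollary}

Thus the answer to Chuet's question is negative, and for skew $H$ it is the random graph bound that is tight. The corollary covers $K_{s,t}$ for $2\le s<t$, and every non-star with an odd number of vertices, such as a path of even length at least four. It also shows that the worst-case number of colors needed to make all bicolored subgraphs outerplanar is $\Theta(\Delta^{6/5}/\log^{1/5}\Delta)$, since $K_{2,3}$ is the unique smallest bipartite obstruction.

Skewness is used in just one lemma, and it can be traded for a condition on the host.

\begin{theorem}\label{th:bip}
Fix $m\ge3$ and $k\ge2$. Every $k$-colorable graph with maximum degree at most $\Delta$ has a proper coloring with $O\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$ colors in which every connected bicolored subgraph with at least $m$ edges is a copy of $K_{1,m}$.
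\end{theorem}

The lower bound in~\eqref{eq:gap} holds for bipartite hosts (Section~\ref{sec:lower}). So among $k$-colorable graphs there is a complete dichotomy: the upper bound in~\eqref{eq:gap} is tight if $H$ is a star, and the lower bound is tight for every other $H$.

We do not settle the case where the sides of $H$ have the same degree sequence and the host has unbounded chromatic number. That case includes acyclic and star colorings of general graphs.

\section{Preliminaries}

Throughout, $G$ is a finite graph with maximum degree at most $\Delta$, and $L=\ln\Delta$. We assume that $\Delta$ is large, since for bounded $\Delta$ a proper coloring of $G^2$ suffices. Implicit constants depend only on $m$, and on $k$ in the case of Theorem~\ref{th:bip}. We prove the two theorems together.

\medskip\noindent{\bf The Approach.}
We first partition the vertices into blocks, so that the possible bicolored subgraphs between any two blocks are disjoint. Sparsification of this kind is familiar from the work of Duke, Lefmann and R\"odl~\cite{DLR}. Each block then gets its own palette, and we color one vertex at a time. A choice in one block can forbid a set in a later block from being monochromatic. We record this by multiplying the weight of that set by a random \emph{modifier} of mean one.

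Our modifiers are a version of Johansson's reshuffling for locally colorable graphs~\cite{Joh}. We take this device, and the stopped products that keep the weights bounded, from the account of Bansal, Gupta and Guruganesh~\cite{BGG}. Martingale weights updated one vertex at a time also appear in the work of Martinsson~\cite{Mar}.

The main step is Lemma~\ref{lem:stable}, which handles the dependence inside a color class. It shows that the probability that a class contains a given set is hardly affected by the weights of sets not contained in it. The reason is that a class is unlikely to use any particular weight. The calculation is similar in spirit to revealment bounds such as that of Schramm and Steif~\cite{SchS}.

\medskip\noindent{\bf The Parameters.}
Let $\eps>0$ be a small constant, chosen at the very end; no implicit constant depends on it until then. Put
\begin{gather*}
R=\big\lceil\Delta^{1/(10m^2)}\big\rceil,\qquad
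Q=\Big\lceil \tfrac1R\big(\Delta^m/(\eps L)\big)^{1/(m-1)}\Big\rceil,\qquad q=QR,\\
\theta=\Delta/q,\qquad \lambda=q\theta^m,\qquad D=320\,m\,8^m,\qquad \tau_j=Dq\theta^j .
\end{gather*}
Then $\eps L/2\le\lambda\le\eps L$, $\theta\le R^{-9m}$ and $\Delta/Q=\theta R$. We will use $O(Q)$ blocks with $R$ colors each.

\medskip\noindent{\bf Special Sets.}
As in~\cite{AMR,AS13}, we treat sets with many common neighbors separately. A set of $j$ vertices, where $2\le j\le m+1$, is \emph{special} if it has more than $\tau_j$ common neighbors. A set is \emph{plain} if it has no special subset. By double counting, a plain $i$-set with $1\le i<j$ lies in at most $\tau_i\Delta^{j-i}/\tau_j=q^{j-i}$ special $j$-sets. A single vertex lies in at most $\Delta^j/\tau_j=q^{j-1}/D$ of them.

An \emph{$h$-pattern}, for $h\in\{m,m+1\}$, is a connected bipartite subgraph of $G$ with $h$ edges whose sides are both plain. We write $|P|$ for the number of vertices of $P$.

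\begin{fact}\label{f:count}
Let $S$ be a nonempty set of vertices. The number of $h$-patterns on $a$ vertices that contain $S$ and have exactly $i$ edges inside $S$ is $O(q^{a-|S|}\theta^{h-i})$.
\end{fact}
\begin{proof}
Fix the isomorphism type and the position of $S$. Order the other vertices so that each has an earlier neighbor, with $S$ coming first. If a vertex has $j$ earlier neighbors, they form a plain set, so there are at most $\tau_j$ choices for it. These values of $j$ sum to $h-i$.
\end{proof}

\noindent{\bf A Local Lemma with Witnesses.}
We need a variant of the Local Lemma, close to those in~\cite{HSS,HS}. It is proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:lll}
Let $(b_v)$ be finitely many independent random variables, and consider finitely many bad events. Suppose that each bad event $E$ is determined by the variables in a set $V(E)$, and that $\one_E\le\sum_jc_j\one_{E_j}$, where $c_j\ge0$ and each $E_j$ is determined by at most $s_E$ variables. Put $x_E=2^{s_E}\sum_jc_j\Pr[E_j]$. If $\sum_{E:\,v\in V(E)}x_E\le1/2$ for every $v$, then with positive probability no bad event occurs.
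\end{lemma}

\section{The Partition into Blocks}

Given a partition of $V(G)$ into blocks, call a pattern \emph{aligned} if each of its sides lies inside a block. A \emph{constraint} is an aligned $m$-pattern that is not a star. Its sides have between $2$ and $m-1$ vertices. The \emph{weight} of a pattern $P$ is $\omega(P)=R^{2-|P|}$, and the weight of a family of patterns is the sum of their weights.

\begin{lemma}\label{lem:blocks}
There are a constant $s_0=s_0(m)$ and a partition into at most $Q$ blocks with the following properties.
\begin{itemize}
\item[(B1)] Every block is independent, and no $(m+1)$-pattern is aligned.
\item[(B2)] Let $\kappa,\kappa'$ be constraints that share a vertex, possibly with $\kappa=\kappa'$. If a vertex outside $\kappa\cup\kappa'$ has a neighbor in $\kappa\cup\kappa'$, then its block does not meet $\kappa\cup\kappa'$.
\item[(B3)] For each $v$, we have $\sum_S R^{1-|S|}\le4^{-m}/10$, where $S$ ranges over the minimal special sets that contain $v$ and lie inside a block.
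\item[(B4)] The constraints containing a given vertex have weight $O(\lambda)$. Those containing two given vertices have weight at most $R^{-0.9}$.
\item[(B5)] Let $v\ne z$. Consider the constraints $\kappa\ni v$ in which some vertex $y\ne v$ is adjacent to both members of a plain pair $\{z,z'\}$ that lies inside a block and is disjoint from $\kappa$. These constraints have weight at most $R^{-0.9}$.
\item[(B6)] Let $f,g$ be the sides of a constraint. There are fewer than $s_0$ sets $e$ such that $e,f$ are the sides of a constraint and some vertex of $e$ has more neighbors in $g$ than in $f$.
\end{itemize}
\end{lemma}

We record a consequence of (B1) and the case $\kappa=\kappa'$ of (B2).

\begin{fact}\label{f:unique}
Every constraint is a component of the subgraph induced by its two blocks. In particular, at most one constraint contains a given vertex and meets a given other block.
\end{fact}

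\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Give each vertex $v$ an independent uniform block $b_v\in[Q]$. We describe three kinds of bad events. For each kind, the sum in Lemma~\ref{lem:lll} will be $o(1)$ at every vertex.

\emph{Rare configurations.} By Fact~\ref{f:count}, the expected number of aligned $h$-patterns through a vertex is $O(q\theta^hR^m)$. This is $O(\lambda R^m)$ for $h=m$ and $O(\lambda\theta R^m)$ for $h=m+1$. We take one bad event for each possible occurrence of the following configurations:
\begin{itemize}
\item[(a)] an edge inside a block, or an aligned $(m+1)$-pattern;
\item[(b)] a constraint $\kappa$, and an outside vertex that has a neighbor in $\kappa$ and lies in a block meeting $\kappa$;
\item[(c)] the same with $\kappa\cup\kappa'$ in place of $\kappa$, where the common vertices of the constraints $\kappa,\kappa'$ form a nonempty set $S$ contained in one side of each.
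\end{itemize}
In (c), given $\kappa$ and $S$, Fact~\ref{f:count} shows that the expected number of choices of $\kappa'$ is $O(\lambda R^m)$. The outside vertex contributes a factor $O(\Delta/Q)$, also when it is the vertex at which we are summing. So the expected number of configurations through any vertex is $O(\lambda^2\theta R^{2m+1})=o(1)$. Each configuration has $O(1)$ vertices.

Avoiding (a) and (b) gives (B1), the case $\kappa=\kappa'$ of (B2), and Fact~\ref{f:unique}. Distinct intersecting constraints then have exactly one block in common, so avoiding (c) gives the rest of (B2).

\emph{Large counts.} Let $X$ be a nonnegative combination of indicators, each depending on at most $m+3$ variables. Suppose that
\begin{equation}\label{eq:cond}
\E\big[X\mid (b_u)_{u\in A}\big]\le x\qquad\text{whenever }|A|\le L^3 .
\end{equation}
Let $s=\lceil L^2\rceil$. Expanding one factor at a time gives $\E[X^s]\le x^s$. The indicator of the event $E=\{X>2^{m+4}x\}$ is at most $(X/(2^{m+4}x))^s$, so we can take $x_E\le2^{-s}$. Each vertex will be involved in $\Delta^{O(1)}$ such events. It remains to verify~\eqref{eq:cond}, and in doing so we may add the given vertices to $A$.

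For (B4), let $X$ be the weight of the constraints through $v$. Group the patterns by their number $a$ of vertices and by their intersection $S$ with $A$. There are $L^{O(1)}$ groups. If $S$ lies in one side, the group contributes
\[ O\big(q^{a-|S|}\theta^m\cdot Q^{-(a-|S|-1)}\cdot R^{2-a}\big)=O\big(\lambda R^{1-|S|}\big). \]
If $S$ meets both sides, it contributes $O((\Delta/Q)^{a-|S|}R^{2-a})=O(R^{-2})$. Thus $S=\{v\}$ contributes $O(\lambda)$, and all larger $S$ together contribute $L^{O(1)}/R$. This proves both parts of (B4).

For (B3), the sets that meet $A$ only in $v$ contribute at most $m/D$. The $j$-sets that meet $A$ in a given $i$-set, with $i\ge2$, contribute at most $(q/Q)^{j-i}R^{1-j}\le1/R$. So we can take $x=2m/D$, and (B3) follows from the choice of $D$.

For (B5), let $X$ be the sum of $\omega(\kappa)$ over all triples $(\kappa,y,z')$ as in the statement. For a fixed pattern, the conditional expected number of pairs $(y,z')$ is at most $m(|A|+\Delta/Q)$. So the patterns that meet $A$ in more than $v$ contribute $L^{O(1)}/R$, as above. For the other patterns, choose $(y,z')$ first. The conditional expected number of choices is at most $\Delta^2/Q+|A|\tau_2=O(q\theta^2R)$. For each of them, Fact~\ref{f:count} with $S=\{v,y\}$ bounds the expected weight by $O(\theta^{m-1})$. The product is $O(\lambda\theta R)\le1/R$, which gives (B5).

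\emph{Degree mismatches.} Fix an $m$-pattern with sides $f,g$. Consider the $m$-patterns with one side $f$, whose other side $e$ has a vertex with more neighbors in $g$ than its degree in the pattern. A vertex of $e$ of degree $j$ has $O(\tau_j)$ possible positions, and the exceptional vertex has only $O(\tau_{j+1})$. So there are $O(q^{|e|}\theta^{m+1})$ such patterns of each size. The expected number for which $e$ lies inside a block is therefore $O(\lambda\theta R^m)\le1/R$.

Let $E$ be the event that $s_0$ pairwise disjoint such sets $e$ each lie inside a block. Summing over $s_0$-tuples gives $x_E\le(2^m/R)^{s_0}$. Each vertex is involved in $\Delta^{O(1)}$ of these events, with an exponent independent of $s_0$, so a large constant $s_0$ suffices. The sets $e$ in (B6) lie in distinct blocks by Fact~\ref{f:unique}, and hence are disjoint. This proves (B6).
\end{proof}

\subsection{The Labels}

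For Theorem~\ref{th:main}, we now discard the constraints that are not skew. For Theorem~\ref{th:bip}, we split every block according to a fixed proper $k$-coloring of $G$, and discard the constraints that are no longer aligned. Both operations preserve (B1)--(B6). From now on, write $e\sim f$ if $e$ and $f$ are the sides of a remaining constraint. The next lemma says that this relation is locally colorable.

\begin{lemma}\label{lem:labels}
There is a constant $r$ such that, for every side $g$, the sets $e\sim g$ can be given labels $\ell_g(e)\in[r]$ with $\ell_g(e)\ne\ell_g(f)$ whenever $e\sim f$.
\end{lemma}
\begin{proof}
For Theorem~\ref{th:bip}, label $e$ by its color in the $k$-coloring.

For Theorem~\ref{th:main}, let $e\sim g$, $f\sim g$ and $e\sim f$. Draw an arc from $f$ to $e$ if some vertex of $e$ has more neighbors in $g$ than in $f$. By (B6) all outdegrees are below $s_0$, so the graph formed by the arcs has a proper coloring with $2s_0$ colors. Label $e$ by this color, together with the degree sequence of $e$ in $G[e\cup g]$. There are at most $r=2^{m+1}s_0$ labels.

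Suppose that $e\sim f$ and no arc joins them. Exactly $m$ edges go from $e$ to $f$, and exactly $m$ from $e$ to $g$. So each vertex of $e$ has equally many neighbors in $f$ and in $g$, and $e$ has the same degree sequence in $G[e\cup g]$ as in $G[e\cup f]$. The same holds with $e$ and $f$ exchanged. As $G[e\cup f]$ is skew, the two labels differ.
\end{proof}

\subsection{The Order of the Vertices}

Let $K=\lceil R^{1/20}\rceil$, and assign each vertex a \emph{batch} in $[K]$. Order the vertices block by block, and within a block by batch, breaking ties arbitrarily. The side of a constraint in the earlier block is its \emph{source}, and the other side is its \emph{target}. The last vertex of the source is its \emph{trigger}, and the last vertex of the target is its \emph{head}. A constraint is \emph{loose} if the head shares its batch with another vertex of the target, and \emph{regular} otherwise. We choose the batches so that
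\begin{itemize}
\item[(B7)] the loose constraints with any given head have weight at most $L^2/K$.
\end{itemize}
Indeed, choose them independently and uniformly. Let $\omega_{vu}$ be the weight of the constraints containing $v$ and $u$. The weight in (B7) for the head $v$ is at most the sum of $\omega_{vu}$ over the $u\neq v$ in the batch of $v$. By (B4), this is a sum of independent terms of size at most $R^{-0.9}$, with mean $O(\lambda/K)$. By the Chernoff bound it exceeds $L^2/K$ with probability at most $2^{-L^2}$, and the symmetric Local Lemma applies.

The \emph{cone} of a subset of a block is its closure under the following rule: if the set contains the head of a regular constraint, add the whole target. The rule always moves to earlier batches. Hence the cone lies within distance $m(K-1)$ of the original set.

\section{The Coloring Process}

Put
\[ p=\frac4R,\qquad J=\Big\lfloor\frac{\ln R}{100\,m\ln(2r)}\Big\rfloor,\qquad B=(2r)^J . \]
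Then $J=\Omega(L)$ and $B^m\le R^{1/100}$.

The process has one step for each vertex, in the order just defined. Each regular constraint $\kappa$ receives a modifier $\mu_\kappa\in\{0,1,2r\}$ at the step of its trigger.

Let $v$ be a vertex and $I$ a subset of its block. Consider the regular constraints with head $v$ and target contained in $I\cup\{v\}$. Their triggers are distinct by Fact~\ref{f:unique}. At any time, $M(v,I)$ denotes the running product of the modifiers they have received, \emph{stopped} for good if it reaches $B$. Thus $M(v,I)$ starts at $1$, and is always $0$ or $(2r)^j$ with $0\le j\le J$. It depends on $I$ only through the earlier vertices in the cone of $v$. It no longer changes once the block of $v$ has begun.

Each block has its own colors $1,\dots,R$, and sets $I_1,\dots,I_R$ which start empty. A vertex may join several of these sets, but it receives at most one color. A set of vertices is \emph{monochromatic} if all its members have received the same color. We say that $I$ is \emph{usable} for $v$ if
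\begin{itemize}
\item[(U1)] $M(v,I)<B$;
\item[(U2)] $I\cup\{v\}$ contains no minimal special set whose last vertex is $v$;
\item[(U3)] $I\cup\{v\}$ contains no target of a loose constraint with head $v$ and monochromatic source.
\end{itemize}
The step of $v$ is as follows.
\begin{enumerate}
\item For each color $i$, take a half-open interval of length $pM(v,I_i)$. Place these intervals consecutively starting at $0$, with those for which $I_i$ is usable coming first. Choose $\xi\in[0,1)$ uniformly. Add $v$ to $I_i$ whenever the interval of $i$ meets $\xi+\mathbb{Z}$.
\item If the usable intervals have total length at least $1$, give $v$ the color whose interval contains $\xi$. Otherwise leave $v$ uncolored.
\item For each source $g$ with last vertex $v$, let $\rho_g$ be the probability, given the earlier steps, that $g$ becomes monochromatic in this step. The regular constraints $\kappa$ with source $g$ now receive their modifiers.
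\begin{itemize}
\item If $g$ became monochromatic, then $\mu_\kappa=0$ for all of them.
\item Otherwise, with probability $\rho_g/(1-\rho_g)$, we \emph{reshuffle} $g$. Choose $j\in[r]$ uniformly. Put $\mu_\kappa=2r$ if the target $e$ of $\kappa$ has $\ell_g(e)=j$, and $\mu_\kappa=0$ if not.
\item In the remaining case, $\mu_\kappa=1$ for all of them.
\end{itemize}
\end{enumerate}

Since $|g|\ge2$, at most one color of $v$ can make $g$ monochromatic, so $\rho_g\le pB<1/2$. Let $\nu_g$ indicate that $g$ becomes monochromatic or is reshuffled. Given the earlier steps, these two events have probability $\rho_g$ each, and
\begin{equation}\label{eq:mod}
\E[\mu_\kappa]=1,\qquad \E[(\mu_\kappa-1)^2]\le4r\rho_g,\qquad \E[(\mu_\kappa-1)(\mu_{\kappa'}-1)]=-2\rho_g .
\end{equation}
The last identity holds when $\kappa$ and $\kappa'$ both have source $g$ and their targets have different labels.

\begin{lemma}\label{lem:correct}
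If every vertex is colored, then the coloring is as required in Theorem~\ref{th:main} or Theorem~\ref{th:bip}, respectively.
\end{lemma}
\begin{proof}
The coloring uses $O(q)$ colors, and is proper by (B1). The vertices of color $i$ all lie in $I_i$. So by (U2), every monochromatic set is plain. A connected bicolored subgraph with $m$ or $m+1$ edges is therefore an aligned pattern. By (B1), it suffices to show that no constraint is bicolored.

Suppose that $\kappa$ is bicolored, and that its head $v$ received color $i$. By (U3), $\kappa$ is regular. Then $\mu_\kappa=0$, so $M(v,I_i)\in\{0,B\}$. In the first case the interval of $i$ was empty, and in the second $I_i$ was not usable. Both are contradictions.
\end{proof}

\section{The Analysis: I. The Setup}

We must show that some run of the process colors every vertex. For a quantity $X$ determined by the steps taken so far, let $X^0$ be its initial value. When a step is under discussion, $X$ and $X'$ are the values before and after it, and $\partial X=X'-X$. Expectations are then conditional on the earlier steps.

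\subsection{Two Types of Invariant}

Let $\sigma=R^{-1/3}$. We track two types of object. Each has a \emph{step condition} and an \emph{invariant}.

\medskip\noindent{\bf Type I} is a pair $(X,U)$ with $U\in[0,1]$. The step condition is
\[ \E[\partial X]=0,\qquad|\partial X|\le\sigma,\qquad \E[(\partial X)^2]\le\sigma^2\,\E[\partial U]. \]
The invariant is $|X-X^0|\le R^{-1/10}$.

\medskip\noindent{\bf Type II} is a family of at most $R^m$ quantities $T_j$ with $T_j^0\in[0,1]$. The step condition is that $\E[\partial T_j]\le0$ for all $j$, and that in every outcome
\[ T_j'\ge0\ \text{ for all $j$},\qquad \sum_{j:\,\partial T_j\ne0}(T_j+T_j')\le\sigma . \]
The invariant is $\sum_jT_j\le3\sum_jT_j^0+R^{-1/10}$.

\medskip
The following lemma is proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:control}
Consider a collection of objects of these types. Suppose that each has a center in $V(G)$ and changes only at the steps of vertices within distance $2mK$ of it, and that each vertex is the center of $\Delta^{O(1)}$ objects. Suppose that all step conditions hold at every step up to which all invariants have held. Then there is a run in which all invariants always hold.
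\end{lemma}

\subsection{The Law of a Single Class}

Fix a block. At any time, let $\mathbb{P}$ be the law of the random set $I$ obtained by scanning the block and adding each vertex $u$ with probability $pM(u,I)$, using the current values of $M$. Initially, $I$ contains the vertices independently with probability $p$.

In the process, whatever has happened before, $u$ joins $I_i$ with probability exactly $pM(u,I_i)$. So when the block begins, each final set $I_i$ has conditional law $\mathbb{P}$. Later in the block, the conditional law of the rest of $I_i$ depends only on $M$ and on the part of $I_i$ already built. The restriction of the scan to a cone does not involve any vertex outside that cone.

Let $e$ be a nonempty set of at most $m$ vertices of the block. Let $\mathcal{A}$ be a fixed event that depends on $I\cap S$, for some set $S\supseteq e$ in the block. Define
\[ X=p^{-|e|}\,\mathbb{P}[\,e\sse I\text{ and }\mathcal{A}\,]\in[0,B^m]. \]
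By Fact~\ref{f:unique}, a step gives a modifier to at most one constraint with target in this block. Call the step \emph{direct} for $e$ if there is such a constraint and its target is contained in $e$. Let $F$ be the sum of the increments $\partial X$ over the steps so far that were not direct.

\begin{lemma}\label{lem:stable}
At a direct step with constraint $\kappa$ we have $\partial X=c(\mu_\kappa-1)$, where $c\in[0,X]$ is determined by the earlier steps. Moreover, there is a quantity $U\in[0,1]$ such that $(F,U)$ satisfies the Type~I step condition at every step. The quantities $X,F,U$ change only at triggers of constraints whose head lies in the cone of $S$.
\end{lemma}
\begin{proof}
We first express $X$ through an experiment in which $e$ is forced into $I$. Scan the cone of $S$ and generate a bit $\beta_u$ for each of its vertices, with $I=e\cup\{u:\beta_u=1\}$. A \emph{history at $u$} is an assignment $h$ of the earlier bits. Given $h$, set $\beta_u=1$ with probability
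\[ w(h)=\begin{cases}pM(u,I)&\text{if }u\notin e,\\ M(u,I)/(2B)&\text{if }u\in e.\end{cases} \]
Note that $w(h)\le1/2$. Let $\mathcal{E}$ be the event that $\mathcal{A}$ holds and $\beta_u=1$ for all $u\in e$, and let $x$ be its probability. Comparing the probabilities of individual outcomes gives $X=(2B)^{|e|}x$.

For a history $h$ at $u$, let $\pi(h)$ be its probability, and put
\[ \delta(h)=\Pr[\mathcal{E}\mid h,\beta_u=1]-\Pr[\mathcal{E}\mid h,\beta_u=0]. \]
Both terms are defined by continuing the scan, even if the condition has probability zero. Decomposing the variance of $\one_{\mathcal E}$ along the scan gives
\[ \sum_h\pi(h)\,w(h)(1-w(h))\,\delta(h)^2=x(1-x)\le1/4, \]
where the sum is over all histories at all vertices. Let $j(h)\in[0,J]$ be given by $M(u,I)=(2r)^{j(h)}$, with $j(h)=0$ if $M(u,I)=0$. Then
\[ U:=\frac1J\sum_h\pi(h)\,w(h)\,j(h)\,\delta(h)^2\in[0,1]. \]

Now consider a step that gives a modifier $\mu$ to a constraint with source $g$, target $e_1$ and head $u_1$ in the cone. No other step changes the experiment. Let $\mathcal{H}$ be the set of histories at $u_1$ with $e_1\setminus\{u_1\}\sse I$ and $M(u_1,I)<B$. The step multiplies $w(h)$ by $\mu$ for $h\in\mathcal{H}$, and changes no other value of $w$. Hence
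\begin{equation}\label{eq:dx}
\partial x=(\mu-1)\sum_{h\in\mathcal{H}}\pi(h)w(h)\delta(h).
\end{equation}

We next examine the terms of $U$. For a history at a vertex after $u_1$, only $\pi(h)$ changes. It is affine in $\mu$, so the term keeps its mean. For a history at a vertex before $u_1$, only $\delta(h)$ changes. It is also affine in $\mu$, so by convexity the mean of the term does not decrease. For $h\in\mathcal{H}$, only $wj$ changes, and its new mean is $(1-2\rho_g)wj+2\rho_gw(j+1)=wj+2\rho_gw$. Therefore
\begin{equation}\label{eq:dU}
\E[\partial U]\ge\frac{2\rho_g}{J}\sum_{h\in\mathcal{H}}\pi(h)w(h)\delta(h)^2\ge0 .
\end{equation}

If the step is direct, then $u_1\in e$, and so $\delta(h)=\Pr[\mathcal{E}\mid h,\beta_{u_1}=1]$. The sum in~\eqref{eq:dx} then lies in $[0,x]$, which proves the first assertion. In this case $\partial F=0$, and the step condition follows from~\eqref{eq:dU}.

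If the step is not direct, pick $u\in e_1\setminus e$. Then $\sum_{h\in\mathcal{H}}\pi(h)w(h)\le\Pr[\beta_u=1]\le pB$. Hence $|\partial x|\le2rpB$. By Cauchy--Schwarz, \eqref{eq:mod} and~\eqref{eq:dU},
\[ \E[(\partial x)^2]\le4r\rho_g\cdot pB\sum_{h\in\mathcal{H}}\pi(h)w(h)\delta(h)^2\le2rJpB\;\E[\partial U]. \]
The step condition follows, since $\E[\partial x]=0$ and $(2B)^{2m}\cdot2rJpB\le R^{-0.9}\le\sigma^2$.
\end{proof}

\section{The Analysis: II. Maintaining the Invariants}

We now list the objects to which Lemma~\ref{lem:control} is applied, and verify their step conditions. In doing so we may assume that all invariants hold before the step. Each object is attached to a vertex $v$ or to a side $e$, and its center is $v$ or a vertex of $e$. It involves only cones of sets within distance $m$ of the center, and triggers of constraints with heads in these cones. So it changes only at steps within distance $m(K+1)\le2mK$ of its center.

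\subsection{The Marginals}

We use Lemma~\ref{lem:stable} in two ways. First, for a vertex $v$, take $e=\{v\}$, and let $\mathcal{A}$ be the event that (U2) holds for $v$. Here $S$ consists of the vertices of the block within distance two of $v$. Call the resulting quantity $X_v^*$. Its initial value is at least $9/10$ by (B3). No step is direct, because targets have at least two vertices. So the Type~I invariant gives
\begin{equation}\label{inv:star}
X_v^*\ge7/8 .
\end{equation}

Second, for each side $e$ of a constraint, take $S=e$ and $X_e=p^{-|e|}\,\mathbb{P}[e\sse I]$. Let $F_e$ be the corresponding quantity $F$, and put $A_e=X_e-F_e+1$. Then $A_e^0=2$, and the Type~I invariant for $F_e$ gives
\begin{equation}\label{inv:A}
0\le X_e\le A_e\le3B^m .
\end{equation}
The advantage of $A_e$ is that it changes only at direct steps. At such a step,
\begin{equation}\label{eq:dA}
\partial A_e=c(\mu_\kappa-1)\qquad\text{with }0\le c\le A_e .
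\end{equation}
As $F_e$ does not change at a direct step, we also have $0\le A_e'\le3B^m$ in every outcome.

\subsection{The Sources}

For a source $f$, we define an upper estimate $\Phi_f$ for the conditional mean of $\nu_f$, in three stages.
\begin{itemize}
\item Until the first vertex of the cone of $f$ is processed, $\Phi_f=2Rp^{|f|}A_f$.
\item From then until the last vertex of $f$ is processed, $\Phi_f=2\sum_i\Pr[f\sse I_i\text{ in the end}]$, where the probabilities are conditional on the steps so far.
\item Afterwards, $\Phi_f=\nu_f$.
\end{itemize}
Within each stage $\E[\partial\Phi_f]=0$. Just before the first switch, the second expression equals $2Rp^{|f|}X_f\le\Phi_f$. Just before the second switch, $\E[\nu_f]=2\rho_f\le\Phi_f$. So $\E[\partial\Phi_f]\le0$ at every step. Also $0\le\Phi_f\le2RpB=8B$.

Let $\C_v$ be the set of constraints with head $v$. By (B4), $|\C_v|=O(\lambda R^{m-1})\le R^m$. For $\kappa\in\C_v$ we always write $e$ for its target and $f$ for its source, and we put $\phi_\kappa=p^{|e|-1}\Phi_f$. Then $\phi^0_\kappa=O(\omega(\kappa))$. Before the block of $f$ begins, $\phi_\kappa=O(B^m\omega(\kappa))$. At all times, $\phi_\kappa\le8pB$.

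\begin{claim}\label{cl:move}
At the step of a vertex $z$, the constraints $\kappa\in\C_v$ with $\partial\phi_\kappa\ne0$ consist of at most one whose source is in the block of $z$, and a family of weight at most $R^{-0.9}$ whose sources are in later blocks. Consequently, the sum of $\phi_\kappa+\phi_\kappa'$ over these constraints is $O(R^{-0.89})$.
\end{claim}
\begin{proof}
Sources in earlier blocks have reached their final value, and Fact~\ref{f:unique} handles the block of $z$. If $f$ lies in a later block, then the step is direct for $f$. So some constraint has trigger $z$ and target inside $f$. This constraint is connected and its source has at least two vertices. It therefore contains a path $z,y,z'$ with $y\in f$ and $z'$ in its source. Now (B5) applies.
\end{proof}

Hence the $\phi_\kappa$ for loose $\kappa\in\C_v$ form a Type~II family. By (B7), its invariant gives
\begin{equation}\label{inv:loose}
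\sum_{\kappa\in\C_v\text{ loose}}\phi_\kappa\le R^{-1/30}.
\end{equation}
Likewise, for each $u\ne v$, the quantities $R^{1/2}\phi_\kappa$ with $\kappa\in\C_v$ and $u\in e$ form a Type~II family (we omit the empty ones). Its initial sum is $O(R^{-0.4})$ by (B4), so its invariant gives
\begin{equation}\label{inv:pair}
\sum_{\kappa\in\C_v:\,u\in e}\phi_\kappa\le R^{-1/2}.
\end{equation}

\subsection{The Energy}

For $\kappa\in\C_v$, put $T_\kappa=2rA_e\phi_\kappa$ until the trigger of $\kappa$ is processed, and $T_\kappa=A_e\phi_\kappa$ afterwards. The sum of these terms plays the role of the energy in Johansson's argument.

\begin{lemma}
The family $(T_\kappa)_{\kappa\in\C_v}$ satisfies the Type~II step condition.
\end{lemma}
\begin{proof}
We first show that $\E[\partial T_\kappa]\le0$ at the step of any vertex $z$.

Suppose that $z$ precedes the block of $f$. Then $T_\kappa$ is a constant multiple of $A_eA_f$. By~\eqref{eq:dA}, we need only consider a step that is direct for both $e$ and $f$. Let $\kappa_1,\kappa_2$ be the two constraints involved, with targets $e_1\sse e$ and $f_1\sse f$, and with sources $g_1,g_2\ni z$. The constraint $\kappa$ is connected, meets $\kappa_1\cup\kappa_2$, and lies in blocks that meet $\kappa_1\cup\kappa_2$. By (B2) all its vertices lie in $\kappa_1\cup\kappa_2$, so $e_1=e$ and $f_1=f$. In the same way, all vertices of $\kappa_2$ lie in $\kappa\cup\kappa_1$, so $g_2\sse g_1$. By symmetry $g_1=g_2=:g$. Lemma~\ref{lem:labels} now gives $\ell_g(e)\ne\ell_g(f)$. By~\eqref{eq:mod} and~\eqref{eq:dA}, we conclude that $\E[A_e'A_f']\le A_eA_f$.

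Suppose that $z$ is in the block of $f$. By Fact~\ref{f:unique}, the step can be direct for $e$ only through $\kappa$ itself. So if $z$ is not the trigger of $\kappa$, then $A_e$ is unchanged and $\E[\partial\phi_\kappa]\le0$ suffices. If $z$ is the trigger, then $A_e'\le2rA_e$ by~\eqref{eq:dA}, and hence $\E[T_\kappa']\le2rA_e\phi_\kappa=T_\kappa$. Finally, after the block of $f$, the factor $\phi_\kappa$ is constant and $\E[\partial A_e]=0$.

It remains to bound the terms that change. The constraint with source in the block of $z$, if any, and the other constraints in Claim~\ref{cl:move} contribute $O(B^mR^{-0.89})$. For every other term that changes, $\phi_\kappa$ is constant and the step is direct for $e$. At most one constraint has trigger $z$ and target in the block of $v$, and this target has a vertex $u\ne v$. So all these remaining terms have $u\in e$. By~\eqref{inv:pair} they contribute $O(B^mR^{-1/2})$. The total is at most $\sigma$.
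\end{proof}

Since $T_\kappa^0=O(\omega(\kappa))$, the invariant and (B4) give
\begin{equation}\label{inv:energy}
\sum_{\kappa\in\C_v}T_\kappa=O(\lambda).
\end{equation}

\subsection{The Usable Colors}

For a set $I$ of vertices that precede $v$ in its block, let $Y(I)=M(v,I)$ if $I$ is usable for $v$, and $Y(I)=0$ otherwise. The function $Y$ is determined when the block begins. It involves only earlier vertices of the block within distance $m$ of $v$; let $\Gamma$ be their cone. From the start of the block, let $Y_i$ be the conditional expectation of the value that $Y(I_i)$ has when $v$ is reached. All the $Y_i$ start at the same value $\bar Y_v$, namely the mean of $Y$ under $\mathbb{P}$. They change only at steps in $\Gamma$. Put
\[ X=\frac1R\sum_i(Y_i-\bar Y_v),\qquad U=\frac1{RB^2}\sum_iY_i^2, \]
except that $X=U=0$ until the first vertex of $\Gamma$ is processed.

\begin{claim}\label{cl:colors}
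The pair $(X,U)$ satisfies the Type~I step condition.
\end{claim}
\begin{proof}
At the step of $u\in\Gamma$, let $\beta_i$ indicate that $u$ joins $I_i$, and let $w_i=\E[\beta_i]\le1/2$. Then $\partial Y_i=\delta_i(\beta_i-w_i)$, where $\delta_i\in[-B,B]$ is determined by the earlier steps. The intervals have total length $\sum_iw_i\le4B$, so $\sum_i\beta_i\le5B$. Hence $|\partial X|\le9B^2/R$. By Cauchy--Schwarz,
\[ \E[(\partial X)^2]\le\frac1{R^2}\,\E\Big[\Big(\sum_i\delta_i\beta_i\Big)^2\Big]\le\frac{5B}{R^2}\sum_iw_i\delta_i^2 . \]
On the other hand, $\E[\partial U]\ge\sum_iw_i\delta_i^2/(2RB^2)$. The claim follows as $10B^3/R\le\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:bip}]
By Lemma~\ref{lem:control}, there is a run in which all the invariants above hold throughout. Fix a vertex $v$, and consider the moment when its block begins. At this time $\Phi_f=\nu_f$ for every $\kappa\in\C_v$. We bound $\bar Y_v$ from below by treating (U1)--(U3) separately. Here $\E_I$ denotes expectation under $\mathbb{P}$.

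By~\eqref{inv:star}, we have $\E_I[M(v,I)\one_{\text{(U2) holds}}]=X_v^*\ge7/8$.

If (U1) fails, then at least $J$ constraints $\kappa\in\C_v$ with $e\sse I\cup\{v\}$ have $\nu_f=1$. Moreover, $\E_I[M(v,I)\one_{e\sse I\cup\{v\}}]=p^{|e|-1}X_e$. So by~\eqref{inv:A} and~\eqref{inv:energy},
\[ \E_I\big[M(v,I)\one_{\text{(U1) fails}}\big]\le\frac1J\sum_{\kappa\in\C_v}\nu_f\,p^{|e|-1}X_e\le\frac1J\sum_{\kappa\in\C_v}T_\kappa=O(\lambda/J)=O(\eps). \]
Finally, by~\eqref{inv:loose},
\[ \E_I\big[M(v,I)\one_{\text{(U3) fails}}\big]\le B\sum_{\kappa\in\C_v\text{ loose}}\nu_f\,(pB)^{|e|-1}\le B^mR^{-1/30}=o(1). \]

We now fix $\eps$ so small that these bounds give $\bar Y_v\ge3/4$. When $v$ is reached, $Y_i=Y(I_i)$. By the invariant of the pair in Claim~\ref{cl:colors}, the usable intervals have total length
\[ p\sum_iY(I_i)\ge4\big(\bar Y_v-R^{-1/10}\big)>1 . \]
So every vertex is colored, and Lemma~\ref{lem:correct} completes the proof.
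\end{proof}

\section{The Lower Bound}\label{sec:lower}

Corollary~\ref{cor:main} follows from Theorem~\ref{th:main} and~\eqref{eq:gap}. For completeness, we repeat the random graph argument of~\cite{AMR,AS11} with a bipartite host. This also shows that Theorem~\ref{th:bip} is tight.

Let $H$ be connected and bipartite with $m\ge2$ edges. Take two parts of size $n$, and join each pair across them independently with probability $\varphi=(12m^2\ln n/n)^{1/m}$. Fix a coloring with at most $n/(2m)$ colors. Each part contains at least $n/(2m)$ disjoint monochromatic $m$-sets. For each pair of such sets from opposite parts, fix one placement of $H$ between them. The placements appear independently, each with probability $\varphi^m$. If one appears, the coloring is improper or has a bicolored $H$.

So the coloring is valid with probability at most $\exp(-\varphi^mn^2/(4m^2))=n^{-3n}$, while there are at most $n^{2n}$ colorings. With high probability, no coloring is valid and all degrees are at most $2n\varphi$. We can ensure $2n\varphi\le\Delta$ with $n=\Omega\big((\Delta^m/\log\Delta)^{1/(m-1)}\big)$.

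\appendix
\section{Probabilistic Tools}\label{app:tools}

\subsection{The Local Lemma with Witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
For a family $\mathcal{B}$ of bad events, let $N(\mathcal{B})$ be the event that none occurs. Let $\mathcal{B}-v$ consist of the $E\in\mathcal{B}$ with $v\notin V(E)$. We show by induction on $|\mathcal{B}|$ that $\Pr[N(\mathcal{B})]\ge\frac12\Pr[N(\mathcal{B}-v)]$. Removing the variables one by one then proves the lemma.

We may assume that $\mathcal{B}_1=\mathcal{B}-v$ is smaller than $\mathcal{B}$. Take $E\in\mathcal{B}\setminus\mathcal{B}_1$ and one of its events $E_j$. Let $\mathcal{B}_2$ be obtained from $\mathcal{B}_1$ by removing in turn the variables of $E_j$. By independence and induction,
\[ \Pr[E_j\cap N(\mathcal{B}_1)]\le\Pr[E_j]\Pr[N(\mathcal{B}_2)]\le2^{s_E}\Pr[E_j]\Pr[N(\mathcal{B}_1)]. \]
Hence $\Pr[E\cap N(\mathcal{B}_1)]\le x_E\Pr[N(\mathcal{B}_1)]$. Summing over $E$ completes the induction.
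\end{proof}

\subsection{A Local Lemma for Supermartingales}

The next proof uses the independence polynomial, as in Shearer~\cite{She} and Scott and Sokal~\cite{ScS}. The idea of fixing one variable at a time while keeping this polynomial positive appears in Harvey, Srivastava and Vondr\'ak~\cite{HSV}.

\begin{lemma}\label{lem:online}
Consider a process with finitely many steps, each with finitely many outcomes. Let $(Z_a)_{a\in\mathcal{I}}$ be finitely many nonnegative supermartingales with $Z_a^0=1$. Suppose that $Z_a$ changes only at the steps in a fixed set $S_a$, and that each $S_a$ meets at most $d$ of the others, where $d\ge1$. Then there is a run in which $Z_a<4d$ for all $a$ at all times.
\end{lemma}
\begin{proof}
Join two indices if their sets meet, and let $N[a]$ be the closed neighborhood of $a$. For $\mathcal{S}\sse\mathcal{I}$ and a nonnegative vector $x$, let $\Psi_{\mathcal{S}}(x)$ be the sum of $\prod_{a\in\mathcal{T}}(-x_a)$ over the independent sets $\mathcal{T}\sse\mathcal{S}$. For $a\in\mathcal{S}$,
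\begin{equation}\label{eq:rec}
\Psi_{\mathcal{S}}=\Psi_{\mathcal{S}\setminus\{a\}}-x_a\Psi_{\mathcal{S}\setminus N[a]} .
\end{equation}
Call $x$ \emph{good} if $\Psi_{\mathcal{S}}(x)>0$ for all $\mathcal{S}$. This implies $x_a<1$ for all $a$. We choose the outcomes so that $x=(Z_a/(4d))_a$ stays good. It is good initially, since~\eqref{eq:rec}, induction and $(1-\frac1{2d})^d\ge\frac12$ give $\Psi_{\mathcal{S}}\ge(1-\frac1{2d})\Psi_{\mathcal{S}\setminus\{a\}}>0$.

The coordinates that may change at a given step form a clique $\mathcal{K}$, and
\[ \Psi_{\mathcal{I}}=\Psi_{\mathcal{I}\setminus\mathcal{K}}-\sum_{a\in\mathcal{K}}x_a\Psi_{\mathcal{I}\setminus N[a]} . \]
The polynomials on the right are positive and do not involve these coordinates. So $\E[\Psi_{\mathcal{I}}(x')]\ge\Psi_{\mathcal{I}}(x)>0$. Choose an outcome with $\Psi_{\mathcal{I}}(x')>0$. Then $\Psi_{\mathcal{I}}$ is positive on the whole segment from $x$ to $x'$.

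Suppose that $x'$ is not good, and let $y$ be the first point of the segment that is not good. By continuity all $\Psi_{\mathcal{S}}(y)$ are nonnegative. Then~\eqref{eq:rec} gives $\Psi_{\mathcal{S}}(y)\ge\Psi_{\mathcal{I}}(y)>0$ for every $\mathcal{S}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Let $\eta=R^{-1/4}$. To each object we attach one or two quantities $W$, for which the step condition implies
\begin{equation}\label{eq:damp}
|\partial W|\le\eta,\qquad \E[\partial W]\le-\E[(\partial W)^2]/\eta .
\end{equation}

For Type~I, take $W=\pm X-\sigma(U+U^2)$. Then $|\partial W|\le3\sigma$. As $\E[\partial U]\ge0$, we have $\E[\partial W]\le-\sigma\,\E[\partial U+(\partial U)^2]$. Also
\[ \E[(\partial W)^2]\le2\,\E[(\partial X)^2]+18\sigma^2\,\E[(\partial U)^2]\le18\sigma^2\,\E[\partial U+(\partial U)^2]. \]
This gives~\eqref{eq:damp}, since $18\sigma\le\eta$.

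For Type~II, all terms remain in $[0,1]$. Let $\alpha=1/((m+1)\ln R)$, and take $W=\sum_ju_j$ with $u_j=T_j^{1-\alpha}$. Note that
\begin{equation}\label{eq:uT}
T_j\le u_j\le\mathrm{e}\,(T_j+R^{-m-1}).
\end{equation}
So the sum of $u_j+u_j'$ over the terms that change is at most $3\sigma$, and $|\partial W|\le3\sigma$. Put $s=1/(1-\alpha)$. For $y\ge0$,
\[ y^s\ge y+(s-1)\,y\ln y\ge1+s(y-1)+(s-1)\frac{(y-1)^2}{2(1+y)} . \]
Terms with $u_j=0$ stay zero, and we omit them. For the others, take $y=u_j'/u_j$, so that $\E[y^s]\le1$. This gives $\E[\partial u_j]\le-\frac\alpha2\,\E[(\partial u_j)^2/(u_j+u_j')]$. By Cauchy--Schwarz, $(\partial W)^2\le3\sigma\sum_j(\partial u_j)^2/(u_j+u_j')$. Together these give~\eqref{eq:damp}, since $6\sigma/\alpha\le\eta$.

Let $Z=\exp((W-W^0)/\eta)$. As $\exp(t)\le1+t+t^2$ for $|t|\le1$, condition~\eqref{eq:damp} gives $\E[\partial Z]\le0$. The hypotheses on centers allow us to take $d=\Delta^{5mK}$ in Lemma~\ref{lem:online}. Whenever every $Z$ is below $4d$, we have $W-W^0\le\eta\ln(4d)\le R^{-1/6}$ for every $W$. This implies all the invariants, using~\eqref{eq:uT} for Type~II.

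Stop all the quantities $Z$ when one of them first reaches $4d$. The stopped quantities are supermartingales, so Lemma~\ref{lem:online} gives a run in which the stopping never occurs.
\end{proof}

\end{document}
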